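\documentclass[11pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\mmm}{\textsc{Metric Multistage Matching}\xspace}
\newcommand{\MMM}{\textsc{MMM}\xspace}
\newcommand{\Shortcut}{\textsc{Shortcut}\xspace}
\newcommand{\serv}{\mathrm{serv}}
\newcommand{\swit}{\mathrm{switch}}
\newcommand{\uncut}{\mathrm{uncut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Metric Multistage Matching:\\ Logarithmic Approximation and Superconstant Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mmm, the input consists of $T$ metrics on the same $n$ points. A perfect matching must be chosen for each metric, so as to minimize the total length of the matchings plus a fixed price for every pair broken between consecutive steps. Bampis, Escoffier, Lampis, and Paschos (SWAT 2018) gave a $3$-approximation for $T\le 3$, proved APX-hardness, and left open whether a constant ratio is possible for more steps.

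We show that, under the Unique Games Conjecture, no ratio independent of $T$ is possible: approximation within $c\sqrt{\log T/\log\log T}$ is NP-hard for some constant $c>0$, even for points moving on a line. We also give a deterministic $O(\log\min\{n,T\})$-approximation algorithm for arbitrary metrics. Its guarantee holds against the natural linear programming (LP) relaxation and matches the integrality gap of that relaxation up to a constant factor.
\end{abstract}

\section{Introduction} \label{sec:intro}
Minimum-cost perfect matching is among the best understood problems in combinatorial optimization~\cite{edmonds}. Its optimal solutions are unstable, however: a small change in the costs can replace every edge. This matters when a pairing has to be kept over time. For example, mobile agents working in pairs should stay close to their partners, but assigning a new partner has an overhead.

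The multistage model of Gupta, Talwar, and Wieder~\cite{gtw} and Eisenstat, Mathieu, and Schabanel~\cite{ems} describes such tradeoffs. The costs of all $T$ time steps are known in advance, and one pays both for the solution used at each step and for the changes between steps. Gupta et al.\ showed that multistage perfect matching with general costs is hard to approximate. Bampis, Escoffier, Lampis, and Paschos~\cite{belp} proved hardness within $n^{1-\varepsilon}$ already for $T=2$.

Bampis et al.\ therefore introduced the version in which the costs at each step satisfy the triangle inequality. They call it Metric-Min-MPM; we call it \mmm (\MMM). They proved that it is APX-hard for $T=2$ and has a $3$-approximation for $T\in\{2,3\}$, and they left open the existence of a constant-factor approximation for longer horizons. To our knowledge, neither a polylogarithmic approximation nor any superconstant hardness was known. There was reason to hope for a constant, since facility location in evolving metrics, with opening costs paid at every step, admits one~\cite{ans}.

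The difficulty in \MMM comes from parity. A long chain of closely spaced points can be paired locally in two ways, and changing from one way to the other breaks every pair. A solution can avoid this change by adding one long edge that spans the chain. Such corrections may be needed on many time scales at once, and then their lengths add up. Both our upper and our lower bounds are governed by the number of these scales.

\paragraph{Our contribution.}
We answer the question of Bampis et al. There is a constant ratio for every fixed $T$, but under the Unique Games Conjecture (UGC)~\cite{khot} the ratio must grow with $T$ unless $\mathrm P=\mathrm{NP}$.

In Section~\ref{sec:lp}, we derive lower bounds from the natural LP relaxation and show that its integrality gap is $\Omega(\log T)$ on instances with $n=T$ (Theorem~\ref{thm:gap}). In Section~\ref{sec:alg}, we match this gap with a deterministic algorithm of ratio
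\[
\min\{\,3\lceil\log_2T\rceil,\ 3\lceil\log_2n\rceil+5\,\}
\]
(Theorem~\ref{thm:alg}). The algorithm computes a partial matching for every interval in a binary decomposition of time and reconciles nested intervals along alternating paths. This yields multigraphs in which all degrees are odd. A subroutine turns them into perfect matchings without increasing the length or the number of changes.

Section~\ref{sec:hard} contains the main result: under the UGC, it is NP-hard to approximate \MMM within $c\sqrt{\log T/\log\log T}$, even if every metric is a line metric (Theorem~\ref{thm:hard}). The reduction tests one \textsc{Min-UnCut} instance on $L$ scales. The scales share a single unavoidable cost, whereas violated constraints must be paid for on each scale separately. A proof of the UGC has recently been announced~\cite{openai}; given that result, our hardness needs only $\mathrm P\ne\mathrm{NP}$. We keep the conjecture as an explicit hypothesis.

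Our two bounds on the best ratio are roughly quadratically apart. Section~\ref{sec:concl} discusses this remaining gap.

\paragraph{Further related work.}
Bampis, Escoffier, and Kononov~\cite{bek} apply LP methods to other multistage minimization problems. Chimani, Troost, and Wiedera~\cite{ctw} study multistage matchings whose objective is the overlap of consecutive solutions.

Another line of work lets points arrive and limits the number of changes per arrival. Matuschke, Schmidt-Kraepelin, and Verschae~\cite{msv} treat two stages by fixing a cheap partial matching and completing it with shortcuts of alternating paths. Our algorithm uses this operation between an interval and its parent. Bhore, Filtser, and T\'oth~\cite{bft} and de Berg, Schmidt-Kraepelin, and \c{S}tef~\cite{bss} prove logarithmic lower bounds on the tradeoff between quality and recourse on the line. Our integrality gap example is closely related to these bounds; in particular, \cite{bss} also derives the position of a point from the binary representation of its arrival time. These are not computational hardness results.

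\section{Preliminaries} \label{sec:prelim}
\paragraph{Problem definition.}
An instance of \MMM consists of a set $V$ of $n$ vertices with $n$ even, metrics $d_0,\dots,d_{T-1}$ on $V$ with $T\ge2$, and a price $\mu\ge0$. Let $E:=\binom V2$, and write $d_t(F):=\sum_{e\in F}d_t(e)$. A solution is a sequence $M=(M_0,\dots,M_{T-1})$ of perfect matchings of $(V,E)$. Its cost is $\serv(M)+\mu\cdot\swit(M)$, where
\[
\serv(M):=\sum_{t=0}^{T-1}d_t(M_t)
\quad\text{and}\quad
\swit(M):=\sum_{t=1}^{T-1}|M_{t-1}\setminus M_t|=\frac12\sum_{t=1}^{T-1}|M_{t-1}\mathbin\triangle M_t|.
\]
The minimum cost is denoted by $\OPT$.

A \emph{line metric} is one obtained by placing the vertices on the real line. We allow distinct vertices to be at distance zero. Our lower bounds do not depend on this, since coinciding points can be moved apart with an arbitrarily small change in the cost of every integral or fractional solution.

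\paragraph{Partial matchings.}
For an interval $I$ of time steps, let $d_I:=\sum_{t\in I}d_t$, which is again a metric. Let $\psi(I)$ be the minimum of $d_I(F)$ over perfect matchings $F$. Note that $\psi$ is monotone under inclusion. For any matching $F$, let $U(F)$ be the set of vertices it leaves uncovered. Minimizing $d_I(F)+\lambda|U(F)|$ over all matchings is a maximum-weight matching problem with weights $2\lambda-d_I(e)$, so it takes polynomial time~\cite{edmonds}.

\paragraph{\textsc{Min-UnCut}.}
For a multigraph $G$, let $\uncut(G)$ be the minimum fraction of edges left uncut by a bipartition of its vertices.

\begin{proposition}[\cite{kkmo,moo}] \label{prop:kkmo}
Assume the UGC. For every fixed $\varepsilon\in(0,\frac1{16})$, it is NP-hard to distinguish multigraphs with $\uncut(G)\le2\varepsilon$ from those with $\uncut(G)\ge\frac12\sqrt\varepsilon$.
\end{proposition}

This is the \textsc{Max-Cut} gap of $\frac{1-\rho}2$ versus $\frac{\arccos\rho}\pi$ at $\rho=2\varepsilon-1$. We have $\frac1\pi\arccos(1-2\varepsilon)\ge\frac2\pi\sqrt\varepsilon$, and the slack absorbs the arbitrarily small additive errors, including those from replacing weights by parallel edges.

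We use \textsc{Min-UnCut} in the following regular form, where $[N]:=\{1,\dots,N\}$. The proof is a standard expander replacement~\cite{py} and appears in Appendix~\ref{app:system}.

\begin{lemma} \label{lem:system}
There are an absolute constant $D\ge2$ and a polynomial-time algorithm that, given a multigraph $G$, outputs an integer $N$, permutations $\pi_0,\dots,\pi_{D-1}$ of $[N]$, and bits $b_c(u)$ with the following properties. Put $\delta:=\uncut(G)/D$, and for $a,a':[N]\to\{0,1\}$ consider the $ND$ equations
\begin{equation} \label{eq:system}
a(u)+a'(\pi_c(u))\equiv b_c(u)\pmod 2,\qquad u\in[N],\ 0\le c<D.
\end{equation}
\begin{enumerate}
\item[(i)] Some pair with $a=a'$ violates at most $\delta ND$ equations.
\item[(ii)] Every pair $(a,a')$ violates at least $\delta ND$ equations.
\end{enumerate}
\end{lemma}

\section{LP relaxation} \label{sec:lp}
Let $P_{\mathrm{PM}}$ be the convex hull of the perfect matchings of $(V,E)$. The natural relaxation is
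\begin{align*}
\min\quad&\textstyle\sum_{t=0}^{T-1}\sum_{e\in E}d_t(e)\,x^t_e+\mu\sum_{t=1}^{T-1}\sum_{e\in E}y^t_e\\
\text{s.t.}\quad&x^t\in P_{\mathrm{PM}},&&0\le t<T,\\
&y^t_e\ge x^{t-1}_e-x^t_e,\quad y^t_e\ge0,&&1\le t<T,\ e\in E.
\end{align*}
Without the triangle inequality, its integrality gap is $\Omega(n)$~\cite{gtw}. Fix an optimal solution $(x,y)$, of value $\LP\le\OPT$. For an interval $I$, define
\[
S_I:=\sum_{t\in I}\sum_{e\in E}d_t(e)\,x^t_e
\quad\text{and}\quad
C_I:=\sum_{t:\,\{t-1,t\}\subseteq I}\ \sum_{e\in E}y^t_e .
\]
We drop the subscript for the whole horizon, so $\LP=S+\mu C$. Over disjoint subintervals of an interval $W$, these quantities sum to at most $S_W$ and $C_W$, respectively.

\begin{lemma} \label{lem:interval}
For every interval $I$ and every $\lambda\ge0$, some matching $F$ satisfies $d_I(F)+\lambda|U(F)|\le S_I+2\lambda C_I$. Moreover, $\min\{\psi(I),\mu\}\le S_I+\mu C_I$.
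\end{lemma}
\begin{proof}
Let $s$ be the first step of $I$, and let $z_e:=\min_{t\in I}x^t_e$. Sample a perfect matching with marginals $x^s$, and keep each of its edges $e$ with probability $z_e/x^s_e$. The resulting matching $F$ has marginals $z$. Hence $\E[d_I(F)]\le S_I$ and
\[
\textstyle\E[|U(F)|]=2\sum_{e\in E}(x^s_e-z_e)\le2C_I,
\]
which proves the first claim. For the second, take $\lambda=\mu/2$ and note that a matching is either perfect or leaves at least two vertices uncovered.
\end{proof}

The relaxation loses a logarithmic factor even on the line. The proof below uses the bit-reversal point set and examines boxes of all dyadic shapes, as in Roth's lower bound for discrepancy~\cite{roth}.

\begin{theorem} \label{thm:gap}
There are instances with line metrics and arbitrarily large $n=T$ for which $\OPT=\Omega(\log T)\cdot\LP$.
\end{theorem}
\begin{proof}
Let $T=2^L$, $\mu=T$, and $V=\{0,\dots,T-1\}$. Let $\rho(i)$ be the number obtained by reversing the $L$ bits of $i$. At step $t$, vertex $i$ is at position $\rho(i)$ if $i\le t$, and at position $T$ otherwise.

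Let $x^t$ be $\frac12$ on the edges of the Hamiltonian cycle that visits the vertices in order of position, with ties broken by index. This cycle is the union of two perfect matchings and has length at most $2T$. It loses at most three edges per step. Thus $\LP\le\frac52T^2$.

Now take any integral solution $M$. For each edge, split the steps at which it is used into maximal runs of consecutive steps during which neither endpoint moves. A run $t_1,\dots,t_2-1$ with endpoints at positions $p\le p'$ gives the rectangle $[p,p')\times[t_1,t_2)$. Every vertex moves at most once, so there are at most $\frac32T+\swit(M)$ rectangles. Their total area is $\serv(M)$. The rectangles containing a point $(r,s)\in[0,T)^2$ correspond to the edges of $M_{\lfloor s\rfloor}$ with exactly one endpoint at a position at most $r$. Their number therefore has the parity of
\[
f(r,s):=|\{i:\rho(i)\le r,\ i\le s\}|.
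\]

For $2\le j\le L-2$, tile $[0,T)^2$ with $T$ half-open cells of width $w_j=2^j$ and height $h_j=2^{L-j}$. A cell prescribes the top $j$ bits and the bottom $L-j$ bits of $i$, so it contains exactly one point $(\rho(i),i)$. The two offsets of this point within its cell depend on disjoint sets of bits of $i$. Hence, in a quarter of the cells, both offsets lie in the middle half of their range.

In each cell, choose two positions and two times independently and uniformly. They span a box. The sum of $f$ over the four corners is odd when the point of the cell lies inside the box. In each of the $T/4$ cells above, this has probability at least $(3/8)^2$. When the sum is odd, some rectangle contains exactly one corner; we say that it \emph{hits} the cell. The expected number of hits over all $j$ is thus at least $\frac9{256}T(L-3)$.

Consider an interval of length $a$. If it covers a fraction $\theta$ of a column of cells, it contains exactly one of two random positions in that column with probability $2\theta(1-\theta)$. Summed over columns, this is at most $\min\{1,2a/w_j\}$, because at most two columns are partly covered. The same holds for rows. An $a\times b$ rectangle therefore hits at most $4\min\{a/w_j,b/h_j\}$ cells of tiling $j$ in expectation. As $j$ increases, the first ratio halves and the second doubles, and their product is always $ab/T$. Summing two geometric series bounds the hits of this rectangle by $16\sqrt{ab/T}\le8(1+ab/T)$. Consequently,
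\[
\tfrac9{256}T(L-3)\le8\left(\tfrac32T+\swit(M)+\serv(M)/T\right).
\]
Since $\mu=T$, the cost of $M$ is $\Omega(LT^2)$ for large $L$.
\end{proof}

\section{$O(\log\min\{n,T\})$-approximation algorithm for \MMM} \label{sec:alg}
A \emph{join} is a multigraph on $V$ in which every degree is odd. In a sequence of joins, edges carry labels, and set differences refer to these labeled edges. Section~\ref{sec:shortcut} shows that it suffices to find a cheap sequence of joins, and Section~\ref{sec:main} constructs one.

\subsection{Subroutine \Shortcut} \label{sec:shortcut}
\paragraph{Subroutine description.}
The input is a sequence of joins $J_0,\dots,J_{T-1}$. We use the classical decomposition of a multigraph into trails by pairing edge ends, and we update it lazily.

The \emph{slots} of a vertex $v$ at step $t$ are the ends at $v$ of the edges of $J_t$, together with one permanent slot $v^*$. Each vertex has an even number of slots. At step $0$, pair the slots of each vertex arbitrarily. At each later step, keep every pair whose two slots still exist, and pair the remaining slots of each vertex arbitrarily.

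Let $H_t$ be the multigraph on the slots that connects every two paired slots, and also the two ends of every edge of $J_t$. Permanent slots have degree one in $H_t$, and all other slots have degree two. So $H_t$ consists of cycles and of paths that pair up the permanent slots. The output matching $M_t$ contains $\{u,v\}$ for every path from $u^*$ to $v^*$.

\paragraph{Analysis.}
Neither part of the objective increases.

\begin{lemma} \label{lem:shortcut}
\Shortcut runs in polynomial time and returns perfect matchings with $d_t(M_t)\le d_t(J_t)$ for all $t$, and $|M_{t-1}\setminus M_t|\le|J_{t-1}\setminus J_t|$ for all $t\ge1$.
\end{lemma}
\begin{proof}
A path from $u^*$ to $v^*$ in $H_t$ describes a trail from $u$ to $v$ in $J_t$, and these trails are edge-disjoint. The first bound follows from the triangle inequality.

Suppose a path of $H_{t-1}$ uses no edge of $J_{t-1}\setminus J_t$. Then all its slots still exist at step $t$, and all its pairs are kept. It is therefore also a path of $H_t$. Each deleted edge lies on at most one path, which proves the second bound. The running time is clear.
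\end{proof}

\subsection{Main algorithm} \label{sec:main}
\paragraph{Algorithm description.}
Algorithm~\ref{alg:tree} takes an interval $W$ that is partitioned into subintervals, called \emph{segments}, and returns a perfect matching for every step of $W$.

\begin{algorithm}[ht]
\caption{Matchings for an interval $W$ with consecutive segments $I_1,\dots,I_m$} \label{alg:tree}
\begin{algorithmic}[1]
\State Build a full binary tree of height $\lceil\log_2m\rceil$ with leaves $I_1,\dots,I_m$ in this order
\State Identify each node with the union of the segments below it
\For{each leaf $I$}
  \State $F_I\gets$ a perfect matching minimizing $d_I(F)$
\EndFor
\For{each internal node $I$}
  \State $F_I\gets$ a matching minimizing $d_I(F)+\frac34\mu\,|U(F)|$
\EndFor
\State $P_W\gets F_W$
\For{each node $I\ne W$, with parent $I^+$}
  \State $P_I\gets\{\{u,v\}: u,v\text{ are the ends of a path component of }F_I\mathbin\triangle F_{I^+}\}$
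\EndFor
\State For $t\in W$, let $J_t$ be the disjoint union of the sets $P_I$ with $t\in I$, each edge labeled by its node
\State \Return $\Shortcut((J_t)_{t\in W})$
\end{algorithmic}
\end{algorithm}

The main algorithm computes two solutions and returns the cheaper one. For the first, it runs Algorithm~\ref{alg:tree} on the whole horizon, with single steps as segments.

For the second, it forms segments greedily. Starting at the first uncovered step $s$, it takes the longest interval $I$ with $\psi(I)\le\mu$; if $\psi(\{s\})>\mu$, it takes $\{s\}$. It then groups the segments into \emph{phases} of $n$ consecutive segments, the last phase possibly having fewer, and runs Algorithm~\ref{alg:tree} separately on each phase.

\paragraph{Analysis.}
We prove the following guarantee.

\begin{theorem} \label{thm:alg}
The main algorithm runs in polynomial time and returns a solution of cost at most
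$\min\{3\lceil\log_2T\rceil,\ 3\lceil\log_2n\rceil+5\}\cdot\LP$.
\end{theorem}

Both terms come from one bound for Algorithm~\ref{alg:tree}.

\begin{lemma} \label{lem:tree}
In Algorithm~\ref{alg:tree}, every $J_t$ is a join. The cost of the output within $W$ is at most
\[
\textstyle\sum_{i=1}^m\psi(I_i)+\lceil\log_2m\rceil\,(2S_W+3\mu C_W).
\]
\end{lemma}
\begin{proof}
Write $U_I:=U(F_I)$. The set of odd-degree vertices of $P_W$ is $V\setminus U_W$. For $I\ne W$, the set of odd-degree vertices of $P_I$ is $U_I\mathbin\triangle U_{I^+}$. Along the path from the root to a leaf $I$, the symmetric difference of these sets is $V\setminus U_I=V$. Hence $J_t$ is a join.

For $I\ne W$, the triangle inequality gives $d_I(P_I)\le d_I(F_I)+d_I(F_{I^+})$. The metric of a parent is the sum of the metrics of its two children, so
\[
\sum_{t\in W}d_t(J_t)=\sum_Id_I(P_I)\le\sum_{i=1}^m\psi(I_i)+2\sum_{I\text{ internal}}d_I(F_I).
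\]
Each labeled edge is deleted at most once, and the edges of $P_W$ are never deleted. The number of deletions is therefore at most
\[
\sum_{I\ne W}|P_I|\le\frac12\sum_{I\ne W}\big(|U_I|+|U_{I^+}|\big)\le\frac32\sum_{I\text{ internal}}|U_I|.
\]
By Lemma~\ref{lem:shortcut}, and then Lemma~\ref{lem:interval} with $\lambda=\frac34\mu$, the output costs at most
\[
\sum_{i=1}^m\psi(I_i)+2\sum_{I\text{ internal}}\Big(d_I(F_I)+\tfrac34\mu|U_I|\Big)
\le\sum_{i=1}^m\psi(I_i)+\sum_{I\text{ internal}}(2S_I+3\mu C_I).
\]
Internal nodes occur at $\lceil\log_2m\rceil$ depths, and nodes of equal depth are disjoint intervals. The claimed bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm solves polynomially many weighted matching problems, so it runs in polynomial time.

Since $x^t\in P_{\mathrm{PM}}$, we have $\psi(\{t\})\le S_{\{t\}}$. With $h=\lceil\log_2T\rceil\ge1$, Lemma~\ref{lem:tree} bounds the cost of the first solution by $S+h(2S+3\mu C)\le3h\cdot\LP$.

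Let $m$ be the number of greedy segments. If $m=1$, the second solution uses one matching throughout. Its cost is the $\psi$-value of the whole horizon, which is at most $\mu$, and hence at most $\LP$ by Lemma~\ref{lem:interval}.

Suppose $m\ge2$. The union $I$ of two consecutive segments has $\psi(I)>\mu$, so $S_I+\mu C_I\ge\mu$ by Lemma~\ref{lem:interval}. There are $\lfloor m/2\rfloor\ge m/3$ disjoint unions of this kind, and thus $\mu m\le3\,\LP$. Every segment $I$ satisfies $\psi(I)\le S_I+\mu$. There are fewer than $m/n$ boundaries between phases, and each costs at most $\mu n/2$. With $h'=\lceil\log_2n\rceil\ge1$, Lemma~\ref{lem:tree} bounds the cost of the second solution by
\[
S+\mu m+h'(2S+3\mu C)+\tfrac12\mu m\le\big(3h'+\tfrac92\big)\LP.\qedhere
\]
\end{proof}

\section{$\Omega(\sqrt{\log T/\log\log T})$-hardness for \MMM on the line} \label{sec:hard}
The reduction represents a variable by a long chain of points, and its value by the way in which the chain is paired. Chains are reconnected over time according to the permutations of Lemma~\ref{lem:system}. The reconnected chains serve as the building blocks of the next scale, where chains are longer and are reconnected more often.

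\paragraph{Reduction description.}
Take a system from Lemma~\ref{lem:system} and an integer $L\ge1$. Set
\[
B:=4DL,\qquad q:=B/2,\qquad T:=B^L,\qquad\mu:=DB^{L-1}.
\]
Write a step $t\in\{0,\dots,T-1\}$ in base $B$ as $t_1t_2\dots t_L$, with $t_1$ most significant. Let $c_j(t):=t_j\bmod D$.

We define sets of vertices, called \emph{blocks}, recursively. A block of level $0$ has two vertices $l_u,r_u$ for every $u\in[N]$. A block $Q$ of level $j\ge1$ consists of $B$ disjoint blocks $Q_1,\dots,Q_B$ of level $j-1$, and two further vertices $\alpha_u,\omega_u$ for every $u\in[N]$. The vertex set $V$ is one block of level $L$. It contains $B^{L-j}$ blocks of level $j$, and $n\le4NT$.

At each step $t$, a level-$j$ block $Q$ is partitioned into $N$ \emph{strands} $Q[1],\dots,Q[N]$. A strand is a sequence of vertices with nondecreasing coordinates, starting at $0$ and ending at $B^j$. At level $0$, we set $Q[u]:=(l_u,r_u)$, with coordinates $0$ and $1$. At level $j\ge1$, put $c:=c_j(t)$ and $v:=\pi_c(u)$, and concatenate:
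\[
Q[u]:=
\begin{cases}
Q_1[u]\cdots Q_q[u]\ \ \alpha_u\ \ Q_{q+1}[v]\cdots Q_B[v]\ \ \omega_u,&\text{if }b_c(u)=1,\\
Q_1[u]\cdots Q_q[u]\ \ Q_{q+1}[v]\cdots Q_B[v]\ \ \alpha_u\ \omega_u,&\text{if }b_c(u)=0.
\end{cases}
\]
Coordinates inherited from $Q_k$ are shifted by $(k-1)B^{j-1}$. The vertex $\omega_u$ has coordinate $B^j$. The vertex $\alpha_u$ has coordinate $B^j/2$ in the first case and $B^j$ in the second. By induction:
\begin{itemize}
\item every strand has an even number of vertices;
\item the strands of a level-$j$ block depend only on $t_1,\dots,t_j$;
\item the first and last vertices of $Q[u]$ do not depend on $t$.
\end{itemize}

The strands of $V$ are called \emph{wires}. We place the wire $V[u]$ on the real line, shifted by $2(u-1)T$, and let $d_t$ be the resulting line metric. Vertices on different wires are at distance at least $T$. Every strand of every block is a contiguous part of a wire.

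\paragraph{Analysis.}
We show that $\OPT=\Theta(\delta L\cdot NT^2)$ whenever $\delta L\ge1$. The upper bound is obtained through joins.

\begin{lemma} \label{lem:complete}
$\OPT\le\frac12(5+\delta L)\,NT^2$.
\end{lemma}
\begin{proof}
Let $a$ be the assignment from Lemma~\ref{lem:system}(i). For each step $t$, we add edges level by level, each within a strand, and maintain the following invariant. After level $j$, every vertex of a level-$j$ strand $Q[u]$ has odd degree, except that its first and last vertices have even degree if $a(u)=1$.

In each level-$0$ block, add $\{l_u,r_u\}$ for every $u$ with $a(u)=0$. This establishes the invariant.

Let $Q$ have level $j\ge1$. For every $w$ with $a(w)=1$ and every $k\in[B-1]\setminus\{q\}$, connect the last vertex of $Q_k[w]$ to the first vertex of $Q_{k+1}[w]$. These edges do not depend on $t$ and always have length zero. Next fix $u$, and let $c=c_j(t)$ and $v=\pi_c(u)$. The vertices of $Q[u]$ whose degree parity still disagrees with the invariant are:
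\begin{itemize}
\item the vertex $\alpha_u$;
\item the last vertex of $Q_q[u]$ if $a(u)=1$, and the vertex $\omega_u$ if $a(u)=0$;
\item the first vertex of $Q_{q+1}[v]$ and the last vertex of $Q_B[v]$, if $a(v)=1$.
\end{itemize}
These are two or four vertices. Exactly $a(u)+a(v)+b_c(u)$ of them have coordinate $B^j/2$, and the others have coordinate $B^j$. We pair them by at most two \emph{temporary} edges, chosen to depend only on $(Q,u,c)$. Their total length can be made $0$ if $a(u)+a(v)\equiv b_c(u)$, and $B^j/2$ otherwise. This restores the invariant.

Finally, connect the two ends of $V[u]$ for every $u$ with $a(u)=1$. The result is a join $J_t$, and only its temporary edges depend on $t$.

The level-$0$ edges and the final edges together have length at most $2NT$ per step. Each value of $c_j(t)$ occurs at $T/D$ steps. Hence the temporary edges of level $j$ have total length, over all steps, at most
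\[
\frac TD\cdot\delta ND\cdot B^{L-j}\cdot\frac{B^j}2=\frac12\delta NT^2.
\]
The digit $t_j$ changes fewer than $B^j$ times, and each change deletes at most $2NB^{L-j}$ temporary edges of level $j$. So there are at most $2LNT$ deletions in all, and $\mu\cdot2LNT=\frac12NT^2$. Adding these contributions and applying Lemma~\ref{lem:shortcut} proves the bound.
\end{proof}

For the lower bound, we read assignments off an arbitrary solution on every level. A violated equation is charged either to the length of an edge or to a change of an edge. The charges must remain bounded when they are summed over all $L$ levels.

\begin{lemma} \label{lem:sound}
$\OPT\ge\frac1{19}\,\delta L\,NT^2$.
\end{lemma}
\begin{proof}
Fix a solution $M$ and a level $j\in[L]$. Split the horizon into consecutive \emph{windows} of $\tau:=DB^{L-j}$ steps. Since $D$ divides $B$, the digits $t_1,\dots,t_{j-1}$ are constant on a window, and each value of $c_j(t)$ occurs at $\tau/D$ of its steps. Let
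\[
K:=\{1,\dots,q-1\}\quad\text{and}\quad K':=\{q+1,\dots,B-1\}.
\]
Both sets have size $q-1\ge B/4$.

\smallskip\noindent\emph{Step 1: a parity test.}
Fix a level-$j$ block $Q$ and a window $I$. The strands $Q_k[w]$ do not change during $I$. For $t\in I$, $k\in K\cup K'$, and $w\in[N]$, let $p_t(k,w)$ be the parity of the number of edges of $M_t$ between $Q_k[w]$ and $Q_{k+1}[w]$.

Take $k\in K$, $k'\in K'$, $t\in I$, and $u\in[N]$, and put $c=c_j(t)$ and $v=\pi_c(u)$. Let $R$ be the part of $Q[u]$ from the first vertex of $Q_{k+1}[u]$ to the last vertex of $Q_{k'}[v]$. It consists of whole strands of level $j-1$, together with $\alpha_u$ exactly when $b_c(u)=1$. So $|R|\equiv b_c(u)$, and the number of edges of $M_t$ leaving $R$ has the same parity.

The edges counted by $p_t(k,u)$ and by $p_t(k',v)$ form two disjoint sets of edges leaving $R$. Call every other edge of $M_t$ leaving $R$ \emph{stray}, and let $\sigma_t(Q,u,k,k')$ be the number of stray edges. Then
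\begin{equation} \label{eq:test}
p_t(k,u)+p_t(k',\pi_c(u))+\sigma_t(Q,u,k,k')\equiv b_c(u)\pmod2.
\end{equation}

\smallskip\noindent\emph{Step 2: bounding the stray edges.}
From now on, let $k\in K$ and $k'\in K'$ be independent and uniform. We claim that for every step $t$,
\begin{equation} \label{eq:stray}
B^j\sum_{Q\text{ of level }j}\ \sum_{u\in[N]}\E[\sigma_t(Q,u,k,k')]
\le8\sum_{e\in M_t:\,d_t(e)\ge B^{j-1}}\min\{B^j,d_t(e)\}.
\end{equation}

We first show that every stray edge has length at least $B^{j-1}$. This is clear if its endpoints are on different wires. Otherwise, suppose its endpoint outside $R$ precedes $R$ on the wire. The strand $Q_k[u]$ immediately precedes $R$. If the outer endpoint is not in $Q_k[u]$, then all of $Q_k[u]$ lies between the two endpoints. If it is in $Q_k[u]$, then the inner endpoint is not in $Q_{k+1}[u]$, because the edge is stray; so all of $Q_{k+1}[u]$ lies between them. Each of these strands has length $B^{j-1}$. An outer endpoint that follows $R$ is handled in the same way, using $Q_{k'+1}[v]$ and $Q_{k'}[v]$.

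Now fix $e\in M_t$ of length $\ell\ge B^{j-1}$. We bound the expected number of pairs $(Q,u)$ whose set $R$ has exactly one endpoint of $e$. The level-$j$ strands are disjoint, so this number is at most $2$. This suffices when $\ell\ge B^j$.

If $\ell<B^j$, both endpoints lie on one wire. Then $e$ can leave $R$ only if the closed interval between its endpoints contains the position of the first or the last vertex of $R$. On a given wire, the possible such positions are indexed by a level-$j$ strand and an element of $K\cup K'$, and they are distinct multiples of $B^{j-1}$. The interval contains at most $\ell/B^{j-1}+1\le2\ell/B^{j-1}$ of them. Each is selected with probability at most $4/B$. The expected number is thus at most $8\ell/B^j$, which proves~\eqref{eq:stray}.

\smallskip\noindent\emph{Step 3: decoding assignments.}
Again fix $Q$ and $I$, and let $s$ be the first step of $I$. For $i\in K\cup K'$, call the pair $(i,w)$ \emph{unstable} if $p_t(i,w)\ne p_s(i,w)$ for some $t\in I$. Let $\chi(Q,I)$ be the number of unstable pairs.

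Apply Lemma~\ref{lem:system}(ii) to $a=p_s(k,\cdot)$ and $a'=p_s(k',\cdot)$. There are at least $\delta N\tau$ pairs $(t,u)\in I\times[N]$ for which these assignments violate the equation with index $(u,c_j(t))$. By~\eqref{eq:test}, for each such pair there is a stray edge, or $(k,u)$ is unstable, or $(k',\pi_{c_j(t)}(u))$ is unstable. Since the $\pi_c$ are permutations, an unstable pair $(i,w)$ accounts for at most $\tau$ pairs $(t,u)$. It accounts for none unless $i\in\{k,k'\}$, which has probability at most $4/B$. Taking expectations,
\begin{equation} \label{eq:window}
\delta N\tau\le\sum_{t\in I}\sum_{u\in[N]}\E[\sigma_t(Q,u,k,k')]+\frac{4\tau}B\,\chi(Q,I).
\end{equation}

Define the \emph{level} of an edge as the level of the smallest block containing both its endpoints. This does not depend on time. Let $Y_j$ be the number of pairs $(t,e)$ such that $e\in M_{t-1}\mathbin\triangle M_t$ and $e$ has level $j$. An unstable pair $(i,w)$ yields such a pair $(t,e)$, with $t-1,t\in I$ and with $e$ between $Q_i[w]$ and $Q_{i+1}[w]$. The pair $(t,e)$ determines $Q$, $I$, $i$, and $w$. Hence $\sum_{Q,I}\chi(Q,I)\le Y_j$.

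Multiply~\eqref{eq:window} by $B^j$, and sum over the $B^{L-j}$ blocks and the $T/\tau$ windows. Using~\eqref{eq:stray} and $\tau B^{j-1}=\mu$, we obtain
\begin{equation} \label{eq:level}
\delta NT^2\le8\sum_{t=0}^{T-1}\ \sum_{e\in M_t:\,d_t(e)\ge B^{j-1}}\min\{B^j,d_t(e)\}+4\mu Y_j.
\end{equation}

\smallskip\noindent\emph{Step 4: summing over the levels.}
Every edge has one level, so $\sum_jY_j\le2\,\swit(M)$. For every $\ell\ge0$, we also have
\[
\sum_{j\in[L]:\,B^{j-1}\le\ell}\min\{B^j,\ell\}\le\ell+\frac B{B-1}\,\ell\le\frac73\,\ell.
\]
Indeed, the last term is at most $\ell$, and the earlier terms are distinct powers of $B$ not exceeding $\ell$. Summing~\eqref{eq:level} over $j$ now gives
\[
\delta L\,NT^2\le\tfrac{56}3\,\serv(M)+8\mu\cdot\swit(M)\le19\,\big(\serv(M)+\mu\cdot\swit(M)\big).\qedhere
\]
\end{proof}

The two lemmas transfer the gap of Proposition~\ref{prop:kkmo} to \MMM.

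\begin{theorem} \label{thm:hard}
Assume the UGC. There are constants $c>0$ and $T_0$ such that, for every fixed $T\ge T_0$, it is NP-hard to approximate \MMM with $T$ steps within a factor of $c\sqrt{\log T/\log\log T}$, even if all metrics are line metrics. In particular, \MMM has no polynomial-time constant-factor approximation unless $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
First let $T=(4DL)^L$ for an integer $L>16$. Take a multigraph $G$ from Proposition~\ref{prop:kkmo} with $\varepsilon=1/L$, and apply Lemma~\ref{lem:system} and the reduction. This takes polynomial time.

If $\uncut(G)\le2/L$, then $\delta L\le2/D\le1$, and Lemma~\ref{lem:complete} gives $\OPT\le3NT^2$. If $\uncut(G)\ge1/(2\sqrt L)$, then Lemma~\ref{lem:sound} gives $\OPT\ge\frac{\sqrt L}{38D}NT^2$. Any approximation with ratio below $\sqrt L/(114D)$ distinguishes the two cases.

For general $T$, let $L$ be the largest integer with $(4DL)^L\le T$. Since $D$ is an absolute constant, $L=\Omega(\log T/\log\log T)$. Append steps in which all points coincide until there are $T$ steps. This does not change $\OPT$.
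\end{proof}

\section{Discussion and future directions} \label{sec:concl}
Under the UGC, the best polynomial-time ratio for \MMM lies between $\Omega(\sqrt{\log T/\log\log T})$ and $O(\log T)$, unless $\mathrm P=\mathrm{NP}$. We have not determined its exact order. By Theorem~\ref{thm:gap}, a better algorithm needs a stronger lower bound than the natural LP. On the other side, the square root in our reduction comes from \textsc{Min-UnCut}, where it cannot be avoided: if $\uncut(G)\le\varepsilon$, the algorithm of Goemans and Williamson~\cite{gw} leaves only an $O(\sqrt\varepsilon)$ fraction of the edges uncut. It would be interesting to know whether semidefinite programming gives an $O(\sqrt{\log T})$-approximation for \MMM.

Two variants also deserve study. In the online version, $d_t$ is revealed only at step $t$. The subroutine \Shortcut works online, but the matchings $F_I$ depend on future metrics. In the bipartite metric version, every pair must contain one point of each of two colors. Our reduction relies on parity and does not directly apply there.

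\appendix
\section{Deferred proof of Lemma~\ref{lem:system}} \label{app:system}
We use explicit expanders in the following form. There is a constant $\Delta$ such that, for every $k\ge1$, one can construct in time polynomial in $k$ a $\Delta$-regular multigraph on $k$ vertices in which every set $Z$ of at most $k/2$ vertices has at least $|Z|$ leaving edges. This follows from any explicit constant-degree expander family of all sizes (see, e.g.,~\cite{dinur}) by repeating each edge a constant number of times. Loops are allowed, and all row and column sums of the adjacency matrix equal $\Delta$. By K\H{o}nig's theorem, this matrix is a sum of $\Delta$ permutation matrices, which can be found in polynomial time.

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Let $G$ have $m$ edges, and put $\gamma:=\uncut(G)$. The variables are the $N=2m$ edge ends of $G$. The ends at one vertex form its \emph{cloud}, and we place an expander on every cloud. We use $D:=2(\Delta+1)$ permutations:
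\begin{itemize}
\item the permutation exchanging the two ends of every edge, with all bits $b_c(u)$ equal to $1$;
\item $\Delta$ permutations that decompose the expander on every cloud, with all bits $0$;
\item $\Delta+1$ copies of the identity, with all bits $0$.
\end{itemize}
Call the first $\Delta+1$ permutations, and their equations, \emph{main}. Note that $\delta ND=\gamma N$.

For (i), take an optimal bipartition of $G$, and give every edge end the side of its vertex. The only violated equations are the two belonging to each uncut edge. There are $2\gamma m=\gamma N$ of them.

For (ii), first suppose $a'=a$. Give each vertex of $G$ a majority value of its cloud, and let $r$ be the total number of variables that differ from the value of their vertex. By expansion, at least $2r$ expander equations are violated, since every expander edge is counted in both directions. The majority values leave at least $\gamma m$ edges of $G$ uncut. At least $\gamma m-r$ of these edges have both ends equal to the majority values, and each of them violates two equations. So at least $2r+2(\gamma m-r)=\gamma N$ main equations are violated.

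Now let $a'$ differ from $a$ on $r'$ variables. Replacing $(a,a)$ by $(a,a')$ changes the status of at most $r'$ equations of each main permutation. It also violates $r'$ equations of each copy of the identity. There are equally many permutations of the two kinds, so at least $\gamma N$ equations are violated in total.
\end{proof}

\end{document}
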